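\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\begin{document}
\title{The fundamental groups of nonsingular affine plane curves and hypersurfaces.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction.}

By the \emph{group} of a reduced hypersurface $H\subset\C^n$, $n\ge2$, we mean $\pi_1(\C^n\setminus H)$. It contains one conjugacy class of \emph{meridians} for each irreducible component of $H$.

For a plane curve transversal to the line at infinity, a complicated group requires singular points. The group is abelian if there are only nodes (\cite{Fu}, \cite{De}), while cusps can make it nonabelian (\cite{Z}).

If nothing is assumed at infinity, it is already a problem to decide which groups occur for \emph{nonsingular} curves. The general results in this direction give conditions for the group to be abelian. It is $\Z$ for an irreducible generic fibre of a polynomial (\cite{O2}), and it is abelian under the conditions at infinity of Nori (\cite{No}) and Orevkov (\cite{Or}).

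Neumann and Norbury (\cite{N-N}) asked how much the link at infinity says about the group. They studied the quotient obtained by making the local groups of the singular points abelian, which they called the Orevkov invariant. For a nonsingular curve it is the whole group. They record two kinds of nonabelian examples: unions of fibres of a polynomial, and a nonsingular irreducible quintic, due to Oka, whose group is the braid group $B_3$. To our knowledge it was not known, for instance, whether every braid group is the group of a nonsingular curve.

The same problem arises for \'etale maps. Kulikov (\cite{Ku}) answered his generalized Jacobian problem by a non-birational \'etale map from a simply connected surface to $\C^2$, which is a covering outside a singular curve. Nollet, Taylor and Xavier (\cite{N-T-X}) proved that no such map exists if the curve is nonsingular, connected and \emph{non-bifurcated}, that is, a fibre near which its equation is a locally trivial fibration. They asked what happens under weaker hypotheses.

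We show that nonsingularity puts no restriction at all on the group.

\medskip\noindent
{\bf Theorem.} {\em Let $n\ge2$, let $h$ be a nonconstant polynomial on $\C^n$ without repeated factors, and let $H=\{h=0\}$. There is a birational morphism $\sigma:\C^n\to\C^n$ such that, setting $H'=\sigma^{-1}(H)$:
\begin{enumerate}
\item[(i)] $h\circ\sigma$ has no critical point on $H'$, so that $H'$ is nonsingular, and $H'\to H$ is birational;
\item[(ii)] $\sigma$ induces an isomorphism $\pi_1(\C^n\setminus H')\to\pi_1(\C^n\setminus H)$ taking meridians to meridians.
\end{enumerate}
If all the fibres of $h$ are reduced, one can require moreover that
\begin{enumerate}
\item[(iii)] $h\circ\sigma$ has no critical point in $\C^n$.
\end{enumerate}}

The hypothesis in (iii) is necessary, since a square factor of $h-c$ gives a square factor of $h\circ\sigma-c$.

\medskip\noindent
{\bf Corollary 1.} {\em The groups of nonsingular affine plane curves are exactly the groups of arbitrary affine hypersurfaces. The same holds if both are required to be irreducible.}

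\medskip
Taking for $H$ the discriminant of monic polynomials, we get every braid group from a nonsingular irreducible curve. It also follows that every plane curve group is an Orevkov invariant.

Next, the non-bifurcation hypothesis of \cite{N-T-X} cannot be dropped, even for surjective maps.

\medskip\noindent
{\bf Corollary 2.} {\em For every $d\ge3$ there are a simply connected smooth affine surface $X$ and a surjective \'etale morphism $X\to\C^2$ which is a $d$-sheeted covering outside a nonsingular irreducible curve.}

\medskip
In the projective plane a single singular point is enough.

\medskip\noindent
{\bf Corollary 3.} {\em Let $D\subset\PP^2$ be an irreducible curve. For infinitely many $m$ there is an irreducible curve $C\subset\PP^2$ with exactly one singular point such that
$$\pi_1(\PP^2\setminus C)\cong\pi_1(\PP^2\setminus D)\times\Z/m.$$}

The idea is easy to see for $n=2$. After an automorphism of $\C^2$, all the singular points lie on one line $L$. We blow up a point of $L$ which is \emph{not} on the curve and delete the proper transform of $L$. What remains is again $\C^2$, and the singular points have gone to infinity. Deleting $L$ adds its meridian to the group. But this loop is also a meridian of the exceptional curve, which we have kept, so the group is unchanged.

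In higher dimension the centre of the blow up will in general meet $H$ and its singular locus. We therefore first construct a birational morphism which avoids the singular locus and whose differential degenerates mildly. Then we move it into general position with respect to $H$.

The tools have a history. The effect of affine modifications on $\pi_1$ was studied by Kaliman and Zaidenberg (\cite{K-Z}), and our Lemma 1 is an elementary instance of it. Birational transformations were used to produce singular curves with controlled groups in \cite{O2}, \cite{U} and \cite{Ga}. Shears fixing a subset of codimension two go back to Gromov and Winkelmann (\cite{W}); see \cite{B-T} for dominant maps which avoid such a subset. Our general position statement is a case of the Kleiman theorem for flexible varieties in \cite{AFKKZ}, and we include its proof. Jelonek (\cite{J}) showed that a smooth variety is locally isomorphic to a nonsingular affine hypersurface; in our theorem the complement is controlled as well. In the holomorphic category, Forstneri\v c (\cite{Fo}) removes critical points by composing with Fatou--Bieberbach maps.

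Corollary 1 identifies two classes of groups, but gives no purely algebraic description of them. Our curves acquire new places at infinity, so the case of nodal polynomially parametrised curves considered in \cite{Or} and \cite{N-N} is not affected.

In section two we treat isolated critical points by an explicit substitution. In section three we prove the theorem in four steps. Section four contains the proofs of the corollaries and an application to links at infinity.

\section{The basic substitution.}

We shall use two standard facts. First, let $U$ be a smooth connected variety and $K\subset U$ a hypersurface. Then $\pi_1(U)$ is the quotient of $\pi_1(U\setminus K)$ by the normal subgroup generated by one meridian for each irreducible component of $K$.

Second, by Zariski's main theorem, a birational morphism $\sigma:\C^n\to\C^n$ is an open immersion outside the zero set $E(\sigma)$ of its Jacobian. Assume that
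\begin{equation}\label{bir}
\mbox{no component of $H'=\sigma^{-1}(H)$ lies in $E(\sigma)$.}
\end{equation}
Then distinct components of $H'$ map birationally to distinct components of $H$. Every component of $H$ is obtained, since its equation pulls back to a nonconstant polynomial. Thus (\ref{bir}) implies that $H'\to H$ is birational and that meridians go to meridians.

Write $\C^n=\C^{n-1}\times\C$, and let $g\neq0$ be a polynomial on $\C^{n-1}$ without repeated factors. The \emph{elementary modification} defined by $g$ is the birational morphism
$$\tau_g(x,y)=(x,g(x)y).$$
Its \emph{centre} is $W_g=\{g(x)=0,\ y=0\}$.

\medskip\noindent
{\bf Lemma 1.} {\em If a hypersurface $H$ contains no component of $W_g$, then $\tau_g$ induces an isomorphism $\pi_1(\C^n\setminus\tau_g^{-1}(H))\to\pi_1(\C^n\setminus H)$.}

\medskip\noindent
{\em Proof.} Put $U=\C^n\setminus H$, $U'=\tau_g^{-1}(U)$ and $K=\{g=0\}\times\C$. Then $\tau_g$ identifies $U'\setminus K$ with $U\setminus K$. So $\pi_1(U')$ and $\pi_1(U)$ are quotients of the same group, and we compare the kernels.

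Let $g_i$ be an irreducible factor of $g$. By hypothesis there is $x_0$ with $g_i(x_0)=0$, $dg(x_0)\neq0$ and $(x_0,0)\notin H$. In the hyperplane $y=0$ take a small disc centred at $(x_0,0)$ and transversal to $K$. It is fixed pointwise by $\tau_g$. Its boundary is therefore a meridian of $\{g_i=0\}\times\C$ both in $U$ and in $U'$. Hence the two kernels have the same normal generators. \qed

\noindent
{\bf Proposition 2.} {\em If $h$ has finitely many critical points, there is a birational morphism $\rho:\C^n\to\C^n$ satisfying (i), (ii) and (iii).}

\medskip\noindent
{\em Proof.} Let $F$ be the critical set. Take general linear coordinates $(x,w,y)\in\C\times\C^{n-2}\times\C$. Then $y$ is injective on $F$. Consider the map $[dh]:\C^n\setminus F\to\PP^{n-1}$. The subsets
$$\{h_w=0\}\quad\mbox{and}\quad\{h_w=0,\ h_x=0\}$$
of $\C^n\setminus F$ are the inverse images of a general line and of a general point. By \cite{Kl} they have dimensions at most $2$ and $1$.

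After a general translation, the subspace $W=\{x=y=0\}$ therefore has the following properties. It is not contained in $H$; the function $y$ has no zero on $F$; there are only finitely many points $q_j\in W$ with $h_w=0$; and $h_x(q_j)\ne0$. (For $n=2$ there is no variable $w$, and the only $q_j$ is the origin.)

The projection to the $(w,y)$-space is injective on $F\cup\{q_j\}$. So there is a polynomial $P(w,y)$ with
\begin{equation}\label{int}
yP=x\ \mbox{ at each point of }F,\qquad h_xP+h_y=0\ \mbox{ at each }q_j.
\end{equation}
Set
\begin{equation}\label{rho}
\rho(x,w,y)=\bigl(x+xy\,P(w,xy),\ w,\ xy\bigr).
\end{equation}
Thus $\rho=a\circ\tau$, where $\tau(x,w,y)=(x,w,xy)$ is an elementary modification with centre $W$, and $a(x,w,y)=(x+yP(w,y),w,y)$ is an automorphism fixing $W$ pointwise.

By the first condition in (\ref{int}), the critical points of $h\circ a$ lie on $x=0$. Since $\tau$ is an automorphism of $\{x\neq0\}$, the polynomial $h\circ\rho$ has no critical point with $x\ne0$. At a point $(0,w,y)$ we have
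$$(h\circ\rho)_w=h_w,\qquad (h\circ\rho)_x=h_x+y\,(h_xP+h_y),$$
where $P$ and the derivatives of $h$ are evaluated at $(0,w,0)$. If the first expression vanishes, then $(0,w,0)$ is one of the $q_j$, and the second equals $h_x(q_j)\ne0$. This proves (iii).

Finally $E(\rho)=\{x=0\}$ is mapped onto $W\not\subset H$. Hence (\ref{bir}) holds and Lemma 1 applies, giving (i) and (ii). \qed

\noindent
{\bf Example.} Let $p,q\ge2$ be coprime and $h=q(x+y+1)^p-p(y+1)^q$. The only critical point is $(0,-1)$, and at the origin $h\ne0$, $h_x\neq0$, $h_y=0$. So we can take $P=0$. The polynomial
$$q(x+xy+1)^p-p(xy+1)^q$$
has no critical point, and its zero set has the group of the $(p,q)$ torus knot.

\section{Removing the singular locus.}

Throughout this section a set of negative dimension is empty.

\medskip\noindent
{\bf Step 1.} {\em General position.}

Let $n\ge2$, let $Z\subset\C^n$ be an algebraic subset of codimension at least two, and put $U=\C^n\setminus Z$. Let $M$ be the cotangent bundle of $U$ with the zero section removed. An automorphism $\alpha$ of $U$ acts on $M$ by $(z,\xi)\mapsto(\alpha(z),\xi\circ(d\alpha_z)^{-1})$.

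\medskip\noindent
{\bf Lemma 3.} {\em There is an algebraic family $\alpha_t$, $t\in\C^N$, of automorphisms of $\C^n$ fixing $Z$ pointwise, with the following property. Let $\varphi:A\to M$ be a morphism of algebraic sets and $B\subset M$ a locally closed subset of codimension at least $c$. Then, for general $t$,
$$\dim(\alpha_t\circ\varphi)^{-1}(B)\le\dim A-c.$$
The same holds with $U$ in place of $M$.}

\medskip\noindent
{\em Proof.} Let $v\neq0$ be a vector, and $f$ a polynomial which vanishes on $Z$ and satisfies $\partial_vf=0$. The shears $z\mapsto z+sf(z)v$, $s\in\C$, form a group of automorphisms fixing $Z$. The corresponding vector field on $M$ has at $(z,\xi)$ the value
\begin{equation}\label{field}
\bigl(f(z)v,\ -\xi(v)\,df_z\bigr).
\end{equation}

Fix $(z,\xi)\in M$ and let $v$ be general. Since $\dim Z\le n-2$, the projection $\C^n\to\C^n/\C v$ is finite on $Z$, and the line $z+\C v$ misses $Z$. So the image of $Z$ is closed and does not contain the image of $z$. We can therefore prescribe $f(z)$ and $df_z$ freely, subject only to $df_z(v)=0$. Also $\xi(v)\neq0$. Taking $n$ independent general vectors $v$, we see that the vectors (\ref{field}) span the tangent space of $M$ at $(z,\xi)$.

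By noetherianity, finitely many of these fields, say $r$, span the tangent space at every point of $M$. Let $\beta_s$, $s\in\C^r$, be the composition of their flows. For each $m\in M$ the map $s\mapsto\beta_s(m)$ is a submersion at $s=0$. It is thus a submersion outside a proper algebraic subset $R_m\subset\C^r$.

Now put $N=(2n+1)r$ and
$$\alpha_t=\beta_{s_{2n+1}}\circ\cdots\circ\beta_{s_1},\qquad t=(s_1,\dots,s_{2n+1}).$$
Call $(t,m)$ \emph{bad} if $t\mapsto\alpha_t(m)$ is not a submersion at $t$. Set $m_0=m$ and $m_i=\beta_{s_i}(m_{i-1})$. For a bad pair we must have $s_i\in R_{m_{i-1}}$ for every $i$. So for fixed $m$ the bad $t$ have codimension at least $2n+1$. As $\dim M=2n$, the set of bad pairs has dimension less than $N$. Hence there is a dense open set $T\subset\C^N$ over which there is no bad pair.

The set $\{(t,a)\in T\times A:\ \alpha_t\varphi(a)\in B\}$ has fibres of dimension at most $N-c$ over $A$. Its general fibre over $T$ thus has dimension at most $\dim A-c$. The proof for $U$ is the same, because $M\to U$ is a surjective submersion. \qed

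\noindent
{\bf Step 2.} {\em A birational morphism which avoids $Z$.}

By a \emph{modification} we mean a composition $\sigma=\sigma_1\circ\cdots\circ\sigma_l$ of automorphisms of $\C^n$ and elementary modifications, together with a choice of one point on each component of each centre. We transport the points chosen for $\sigma_i$ to the target of $\sigma$ by $\sigma_1\circ\cdots\circ\sigma_{i-1}$, and denote the resulting finite set by $S(\sigma)$. Applying Lemma 1 to $\sigma_1,\sigma_2,\dots$ in turn, we get
\begin{equation}\label{S}
H\cap S(\sigma)=\emptyset\ \Longrightarrow\
\sigma_*:\pi_1(\C^n\setminus\sigma^{-1}H)\stackrel{\sim}{\longrightarrow}\pi_1(\C^n\setminus H).
\end{equation}
Let $\Sigma_k(\sigma)$ be the set of points where $d\sigma$ has corank at least $k$.

\medskip\noindent
{\bf Lemma 4.} {\em Let $n\ge1$ and let $Z\subset\C^n$ be an algebraic subset with $\dim Z\le n-2$. There is a modification $\sigma$ such that $\sigma(\C^n)$ and $S(\sigma)$ are disjoint from $Z$, and
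$$\dim\Sigma_k(\sigma)\le n-k\quad\mbox{for all }k.$$}

\noindent
{\em Proof.} We use induction on $n$. For $n=1$ we take the identity.

Let $n\ge2$. Choose affine coordinates $(x,y)\in\C^{n-1}\times\C$ so that the hyperplane $y=0$ contains no component of $Z$. Then
$$Z_1=\{x:\ (x,0)\in Z\}$$
has dimension at most $n-3$. The projection of $Z$ to $\C^{n-1}$ is not dense, so some polynomial $g(x)\ne0$ without repeated factors vanishes on $Z$. If $\tau_g(x,y)\in Z$, then $g(x)=0$, and so $\tau_g(x,y)=(x,0)$. Therefore
\begin{equation}\label{cyl}
\tau_g^{-1}(Z)\subset Z_1\times\C.
\end{equation}

Let $\sigma'$ be a modification of $\C^{n-1}$ given by the induction hypothesis for $Z_1$. We may assume that
\begin{equation}\label{prop}
\dim\bigl(\Sigma_{k-1}(\sigma')\cap\{g\circ\sigma'=0\}\bigr)\le n-1-k\quad\mbox{for all }k\ge1.
\end{equation}
For $n=2$ this is clear, since $\sigma'$ is the identity. For $n\ge3$ we replace $\sigma'$ by $\alpha_t\circ\sigma'$, using Lemma 3 for $\C^{n-1}\setminus Z_1$ with $A=\Sigma_{k-1}(\sigma')$ and $B=\{g=0\}\setminus Z_1$. This preserves the other properties of $\sigma'$.

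Put $\sigma=\tau_g\circ(\sigma'\times{\rm id})$. The map $\sigma'\times{\rm id}$ is a modification, for which we can take $S=S(\sigma')\times\{0\}$. The components of $W_g$ have dimension $n-2$ and lie in $y=0$, so we can choose their marked points outside $Z$. By (\ref{cyl}), both $\sigma(\C^n)$ and $S(\sigma)$ miss $Z$.

The corank of $d\tau_g$ is $1$ on $g=0$ and is $0$ elsewhere. Hence
$$\Sigma_k(\sigma)\subset\Bigl(\Sigma_k(\sigma')\cup\bigl(\Sigma_{k-1}(\sigma')\cap\{g\circ\sigma'=0\}\bigr)\Bigr)\times\C.$$
By induction and (\ref{prop}) this set has dimension at most $n-k$. \qed

\noindent
{\bf Step 3.} {\em Proof of (i) and (ii).}

Let $Z$ be any algebraic subset of codimension at least two which contains the singular locus of $H$. Take $\sigma_0$ as in Lemma 4 and $\alpha_t$ as in Lemma 3. We claim that $\sigma=\alpha_t\circ\sigma_0$ satisfies (i) and (ii) for general $t$.

Consider
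$$\Lambda=\{(p,\xi):\ p\in\C^n,\ 0\ne\xi\in T^*_{\sigma_0(p)}\C^n,\ \xi\circ(d\sigma_0)_p=0\},$$
with the morphism $\varphi:\Lambda\to M$ given by $\varphi(p,\xi)=(\sigma_0(p),\xi)$. Over a point where $d\sigma_0$ has corank $k\ge1$, the fibre of $\Lambda$ has dimension $k$. So Lemma 4 gives $\dim\Lambda\le n$. The set
$$B=\{(z,\lambda\,dh_z):\ z\in H\setminus Z,\ \lambda\in\C^*\}$$
has codimension $n$ in $M$. By Lemma 3, $(\alpha_t\circ\varphi)^{-1}(B)$ is finite. It is invariant under rescaling of $\xi$, hence it is empty.

Suppose that $p\in H'$ were a critical point of $h\circ\sigma$. Since $\sigma(p)\notin Z$, the covector $\xi=d(h\circ\alpha_t)_{\sigma_0(p)}$ is not zero. Then $(p,\xi)$ would belong to $(\alpha_t\circ\varphi)^{-1}(B)$. So there is no such point.

We now apply Lemma 3 twice more, this time in $U$ and with the subset $H\setminus Z$. With $A=E(\sigma_0)=E(\sigma)$, mapped by $\sigma_0$, it gives $\dim(E(\sigma)\cap H')\le n-2$. Thus (\ref{bir}) holds. With $A=S(\sigma_0)$ it shows that $S(\sigma)=\alpha_t(S(\sigma_0))$ misses $H$. Thus (\ref{S}) applies, and (i) and (ii) are proved.

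\medskip\noindent
{\bf Step 4.} {\em Proof of (iii).}

Assume that all fibres of $h$ are reduced. An irreducible hypersurface consisting of critical points would be a multiple component of a fibre. So the critical set of $h$ has codimension at least two, and we take it as $Z$ in Step 3.

The graph $B'=\{(z,dh_z):z\in U\}$ has codimension $n$ in $M$, so $(\alpha_t\circ\varphi)^{-1}(B')$ is finite for general $t$. As in Step 3, every critical point $p$ of $h\circ\sigma$ gives a point $(p,\xi)$ of this set. Hence $h\circ\sigma$ has finitely many critical points. Let $\rho$ be given by Proposition 2 for $h\circ\sigma$. Then $\sigma\circ\rho$ satisfies (i), (ii) and (iii). \qed

\section{Applications.}

{\bf Proof of Corollary 1.}
Apply Zariski's hyperplane section theorem (\cite{H-L}) to the union of the closure of $H$ and the hyperplane at infinity. It shows that a general plane section of $H$ has the same group as $H$, with the same meridians. By Bertini's theorem this section is reduced, and is irreducible if $H$ is. Now apply the theorem with $n=2$. \qed

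\noindent
{\bf Proof of Corollary 2.}
Let $H\subset\C^n$ be a hypersurface with group $G$, and let $K\subset G$ have finite index. The corresponding covering extends to a finite morphism $Y\to\C^n$ with $Y$ normal. Let $X\subset Y$ be the open set where this morphism is \'etale. The small loops around the divisors of $X$ lying over $H$ are exactly the meridians of $H$ which belong to $K$. Thus $X$ is simply connected if and only if
\begin{equation}\label{gen}
\mbox{$K$ is generated by the meridians which it contains.}
\end{equation}

We first produce such a $K$ for a singular hypersurface. Consider
$$F(z)=z^d-z^2+bc\,z+ac^2,\qquad(a,b,c)\in\C^3.$$
(We claim no novelty for this family. Similar substitutions occur in recent constructions of non-injective \'etale polynomial maps.) The hypersurface $F=0$ in $\C^4$ is irreducible, since $F$ is linear in $a$ with coprime coefficients. Its normalization $Y$ is finite of degree $d$ over $\C^3$.

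Over $c\ne0$ we can use on $Y$ the coordinates $(z,\gamma,c)\in\C\times\C\times\C^*$, where
$$\gamma=F'(z)=dz^{d-1}-2z+bc.$$
There the ramification locus is $\gamma=0$. The closure $H$ of its image is irreducible. A general tangent line to the graph of $z^2-z^d$ is simply tangent at a single point, so a meridian of $H$ permutes the roots of $F$ by a transposition.

Near a point with $c=0$ and $b^2+4a\neq0$, the roots of $F$ are $d$ distinct holomorphic functions. There are $d-2\ge1$ of them which tend to the roots of $z^{d-2}=1$. The other two are $z=c\zeta$, where $\zeta$ tends to a root of $\zeta^2-b\zeta-a$. So $Y$ is \'etale over such a point. By purity of the branch locus it is \'etale over $\C^3\setminus H$.

The part of $X$ where $c\neq0$ is $\C\times\C^*\times\C^*$. Its fundamental group is $\Z^2$, given by the winding numbers of $(\gamma,c)$. On a sheet of the first kind, $\gamma$ tends to $(d-2)z\ne0$ as $c\to0$. On a sheet of the second kind, $\gamma/c$ tends to $b-2\zeta\neq0$. So the loops $(0,1)$ and $(1,1)$ are trivial in $X$. Hence $X$ is simply connected and (\ref{gen}) holds.

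By the proof of Corollary 1 there is a nonsingular irreducible curve $C\subset\C^2$ with the same group as $H$ and the same class of meridians. The subgroup $K$ defines a finite morphism $Y'\to\C^2$ of degree $d$, whose \'etale locus $X'$ is simply connected by (\ref{gen}).

Since $C$ is nonsingular, the local monodromy group at each of its points is generated by one transposition. So over a small neighbourhood of such a point, $Y'$ consists of a smooth double covering and $d-2$ unramified sheets. It follows that $X'\to\C^2$ is surjective. Finally $X'$ is affine, being the complement of a divisor in the smooth affine surface $Y'$. \qed

\noindent
{\bf Proof of Corollary 3.}
Let $D$ have degree $d$ and put $\Gamma=\pi_1(\PP^2\setminus D)$. Take a general line $L$ as line at infinity, and let $h$ and $G$ be the equation and the group of the affine part of $D$. The kernel of $G\to\Gamma$ is generated by a meridian $\delta$ of $L$, which is central (see \cite{O2}). The linking number $\ell:G\to\Z$ has $\ell(\delta)=-d$.

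If $m$ is prime to $d$, the homomorphism $G\to\Gamma\times\Z/m$ with second component $\ell$ is surjective, with kernel $\langle\delta^m\rangle$. So it suffices to realize $G/\langle\delta^m\rangle$.

The leading form of $h$ has no repeated factor, so all fibres of $h$ are reduced and $h$ has finitely many critical points. We apply Proposition 2, in coordinates such that $(1:0:0)\notin D$. By (\ref{rho}),
$$\rho(x,y)=(x+Q(xy),\,xy),\qquad Q(y)=yP(y).$$
Since (\ref{int}) prescribes only finitely many values of $P$, the degree $k$ of $Q$ can be any large integer. Choose $k\ge2$ and $e\ge3$ prime to $d$, and put $m=ke$. Composing $\rho$ with the automorphism $(x,y)\mapsto(x,y+x^{e-1})$ of its source, we get
$$\sigma(x,y)=(x+Q(u),\,u),\qquad u=xy+x^e.$$
The curve $h\circ\sigma=0$ is nonsingular and irreducible, and $\sigma$ identifies its group with $G$. Let $C$ be its projective closure.

As $h$ contains the monomial $x^d$, the leading form of $h\circ\sigma$ is a multiple of $x^{md}$. So $C$ has degree $md$ and has a single point at infinity, namely $(0:1:0)$. This point is singular, because $C$ is birational to $D$, whose genus is less than $(md-1)(md-2)/2$.

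A large circle in the $x$-axis is, up to orientation, a meridian of the new line at infinity. Its image under $\sigma$ is the loop $(x+Q(x^e),x^e)$. This loop lies in a small neighbourhood of $(1:0:0)\in L\setminus D$ and winds $m$ times around $L$. It therefore represents $\delta^{\pm m}$, and $\pi_1(\PP^2\setminus C)=G/\langle\delta^m\rangle$. \qed

We end with the question of Neumann and Norbury. Artal (\cite{A}) showed that the links at infinity of the fibres do not determine the topology of a polynomial. The following consequence of Lemma 1 shows that the link at infinity does not even decide whether the group of a nonsingular irreducible curve is abelian.

\medskip\noindent
{\bf Proposition 5.} {\em There are two nonsingular irreducible curves in $\C^2$ with equivalent links at infinity, one with group $\Z$ and the other with a group which maps onto $\Z/2*\Z/3$.}

\medskip\noindent
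{\em Proof.} There are irreducible sextics $D_0,D_1$, each having six cusps as its only singularities, whose projective complements have fundamental groups $\Z/6$ and $\Z/2*\Z/3$ (\cite{Z}, \cite{O1}). Take general affine coordinates. The affine groups are central extensions of these groups, so the first is abelian and hence equal to $\Z$.

For each sextic let $x_1,\dots,x_6$ be the abscissae of the cusps, and put $g=\prod(x-x_j)$. The points $(x_j,0)$ are not on the sextic. So $C_i=\tau_g^{-1}(D_i)$ is isomorphic to the part of $D_i$ where $g\ne0$, and is nonsingular and irreducible. By Lemma 1 its group is the affine group of $D_i$.

To compactify the source of $\tau_g$, blow up $\PP^2$ at $(0:1:0)$ and at the six points $(x_j,0)$, and take the embedded resolution of the cusps. Each line $x=x_j$ passes through one cusp, is not its tangent, and meets the sextic transversally at four other points. The sextic is also transversal to the line at infinity. Hence the boundary divisor and the closure of $C_i$ have normal crossings. Their weighted dual graph, with an arrow for each place of $C_i$ at infinity, is the same for $i=0$ and $i=1$. This graph determines the link at infinity by plumbing (\cite{Ne}). \qed

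\end{document}
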